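# Self-stabilizing processes from a single contraction inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconer and Lévy Véhel constructed a jump process $Z$ that, near each time $t$, looks like a stable process of index $\alpha(Z(t))\in(0,2)$. We give a short proof of their existence, approximation and localisability theorems. We take the jump sizes as the unknown and write down a Hilbert norm in which the equation is a contraction on the whole time interval, large jumps included. The process is the fixed point, and its tangent stable process is the first iterate. Localisability follows because the contraction ratio tends to zero as the interval shrinks.

## 1. The theorems

Fix $t_0<t_1$, $a_0\in\mathbb R$ and $0<a<b<2$. Let $\alpha:\mathbb R\to[a,b]$ be such that $1/\alpha$ is Lipschitz with constant $M$. This covers the setting of [1], where $\alpha$ is $C^1$ with bounded derivative and $M=\sup|\alpha'|/\alpha^2$. Put
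$$g(y)=(1+|\log y|)\max(y^{-1/a},y^{-1/b})\qquad(y>0).$$
By the mean value theorem for $s\mapsto y^{-s}$,
$$y^{-1/\alpha(z)}\le g(y),\qquad |y^{-1/\alpha(z)}-y^{-1/\alpha(z')}|\le Mg(y)\,|z-z'|.\tag{1}$$

Call a countable set of points $(x_i,y_i)\in(t_0,t_1]\times(0,\infty)$ *admissible* if $\sum_i g(y_i)^2<\infty$. The $x_i$ need not be distinct. For such a set write
$$c_i=M^2g(y_i)^2,\qquad W=\prod_i(1+c_i)<\infty .$$

Attach independent fair signs $\varepsilon_i=\pm1$ to the points, and let $\mathsf E$ denote expectation over the signs. A process $X$ is *adapted* if $X(s)$ is, up to a null set, a measurable function of the signs with $x_i\le s$. Let $\mathcal D$ be the Banach space of adapted càdlàg processes on $[t_0,t_1]$ with finite norm $(\mathsf E\|X\|_\infty^2)^{1/2}$. We study the equation
$$Z(s)=a_0+\sum_{x_i\le s}\varepsilon_i\,y_i^{-1/\alpha(Z(x_i-))}\qquad(t_0\le s\le t_1).\tag{2}$$

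We shall see that the series converges in $\mathcal D$, in any order, for every adapted càdlàg $Z$. A *solution* is such a $Z$ satisfying (2). Let $Z_n$ be the solution when only the points with $y_i\le n$ are kept. There are finitely many of these, so $Z_n$ is given by a finite recursion.

**Theorem 1 (fixed points, random signs).** *For every admissible set the following hold.*

*(a) Equation (2) has a unique solution $Z$, and $Z\in\mathcal D$.*

*(b) With $Z_\infty=Z$, for $1\le n<m\le\infty$,*
$$\mathsf E\|Z_m-Z_n\|_\infty^2\le 4W\sum_{n<y_i\le m}y_i^{-2/b}.$$

*(c) The process $L(s)=\sum_{x_i\le s}\varepsilon_iy_i^{-1/\alpha(a_0)}$ satisfies*
$$\mathsf E\|Z-a_0-L\|_\infty^2\le16W^2(W-1)\sum_i y_i^{-2/\alpha(a_0)}.$$

*(d) Almost surely $Z_n\to Z$ uniformly. The right side of (2), restricted to $y_i\le n$, also tends to $Z$ uniformly almost surely.*

Now let $\Pi$ be a Poisson process on $(t_0,t_1)\times\mathbb R$ with Lebesgue mean measure. Write its points as $(x_i,\varepsilon_iy_i)$ with $0<y_1<y_2<\cdots$. Then $\Pi^+=\{(x_i,y_i)\}$ is Poisson with mean measure $2\,dx\,dy$, and the $\varepsilon_i$ are independent fair signs, independent of $\Pi^+$. Let $\mathcal F_t$ be generated by the points of $\Pi$ with $x_i\le t$, and let $\mathbb E$ denote full expectation.

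As in [1], the non-normalised symmetric $\beta$-stable motion is
$$L^0_\beta(u)=\sum_{x\le u}\operatorname{sign}(y)\,|y|^{-1/\beta}\qquad(0\le u\le1).$$
The sum runs over a Poisson process on $(0,1]\times\mathbb R$ with Lebesgue mean measure, in order of increasing $|y|$. Let $\mu_\beta$ be its law on $D[0,1]$, equipped with the Skorokhod metric.

**Theorem 2 (the self-stabilizing process).**

*(a) Almost surely, $Z_n$ converges uniformly to a càdlàg process $Z$ satisfying (2), and*
$$\mathbb E(\|Z\|_\infty^2\mid\Pi^+)<\infty,\qquad \mathbb E(\|Z_n-Z\|_\infty^2\mid\Pi^+)\to0 .$$

*(b) Fix $t\in[t_0,t_1)$. Put $\beta=\alpha(Z(t))$ and, for $0<r<t_1-t$,*
$$Z^r(u)=\frac{Z(t+ru)-Z(t)}{r^{1/\beta}}\qquad(0\le u\le1).$$
*Almost surely, the conditional law of $Z^r$ given $\mathcal F_t$ converges weakly to $\mu_\beta$ as $r\downarrow0$. More precisely, almost surely, for all $r$ and all $1$-Lipschitz $F:D[0,1]\to[0,1]$,*
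$$\Big|\mathbb E(F(Z^r)\mid\mathcal F_t)-\int F\,d\mu_\beta\Big|\le\omega(r),\tag{3}$$
*where $\omega(r)\to0$ and the function $\omega$ depends only on $a,b,M$.*

These statements contain Theorems 2.2, 3.3 and 3.6 of [1]. The second moments in Theorem 3.3 of [1] are written without conditioning, but the proof there takes them given $\Pi^+$, as we do. Section 5 shows that the unconditional assertion is false.

## 2. Earlier proofs and what is new

I know of two earlier routes to results of this kind.

**The direct route.** Falconer and Lévy Véhel treated $b<1$ in [2], using absolute convergence, and $b<2$ in [1]. In [1], existence comes from a two-case induction over the interleaved jumps of $Z_n$ and $Z_m$ (Proposition 2.1), together with a Poisson tail estimate (Lemma 3.2). Localisability needs a second chain of arguments:

- two coupled backward inductions (Proposition 2.3);
- their conversion into almost sure bounds (Proposition 2.4);
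- a growth estimate for stable subordinators;
- the resulting Hölder estimates (Proposition 3.5).

**The stochastic calculus route.** After the substitution $y\mapsto1/y$, the Poisson version of (2) is the stochastic differential equation of a stable-like process in the sense of Bass [3]. Its well-posedness goes back to Tsuchiya [4]. The account in [5, Proposition 2.1] uses compensated Poisson integrals, Picard iteration and Gronwall's lemma for the small jumps, and then inserts the large jumps by interlacing. Tangent processes are obtained by a separate comparison with auxiliary Lévy processes. This was done by Barral, Fournier, Jaffard and Seuret [6] for an increasing process, and by Yang [7, Proposition C.1] in the stable-like case.

**This paper.** The new ingredient is inequality (5) below. Existence, uniqueness, the truncation bound with the constant of [1], and the comparison with the stable process each follow from it in a few lines. The proof has no inductive estimates, Gronwall lemma, stopping times or interlacing. It also needs no Hölder or subordinator estimates. After rescaling, the error bound is a factor tending to zero times a random variable whose law does not depend on the scale.

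We also obtain two conclusions that are not in [1]: the uniform bound (3), and almost sure convergence of the whole sequence $Z_n$ for every $b<2$. For $b\ge1$, [1] gives only a subsequence.

Several ideas are borrowed. Conditioning on $\Pi^+$, estimate (1) and the comparison with a frozen index are all used in [1]. Weighted norms in fixed point arguments go back to Bielecki [8]. Our weight is a Doléans-Dade exponential, a type of weight also used for backward equations with jumps [9]. The end of the proof of Theorem 1(d) is the Rademacher–Menshov argument; compare [10].

We use Banach's fixed point theorem, Doob's inequality $\mathsf E\max_{k\le N}X_k^2\le4\mathsf EX_N^2$ for martingales, and the elementary properties of Poisson processes [11]. No result of [1]–[10] is assumed.

## 3. Proof of Theorem 1

### The space of jump sizes

Let $\mathcal H$ be the Hilbert space of families $H=(H_i)$, where $H_i$ is a measurable function of the signs $\varepsilon_j$ with $x_j<x_i$, and
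$$\|H\|^2=\sum_i\mathsf EH_i^2<\infty .$$
For finitely supported $H$, put $SH(s)=\sum_{x_i\le s}\varepsilon_iH_i$. This is a martingale. Its terms are orthogonal, because $\varepsilon_i$ is independent of $(H_i,H_j,\varepsilon_j)$ when $j\ne i$ and $x_j\le x_i$. Orthogonality and Doob's inequality give
$$\mathsf E\,[SH(s-)]^2=\sum_{x_j<s}\mathsf EH_j^2,\qquad \mathsf E\|SH\|_\infty^2\le4\|H\|^2.\tag{4}$$
By the second bound, the series $SH$ converges in $\mathcal D$, in any order, for every $H\in\mathcal H$. Both parts of (4) pass to the limit.

If $Z$ is adapted and càdlàg, then $(y_i^{-1/\alpha(Z(x_i-))})_i\in\mathcal H$ by (1). So the series in (2) converges, and we may define $T:\mathcal H\to\mathcal H$ by
$$(TH)_i=y_i^{-1/\alpha(a_0+SH(x_i-))}.$$
The solutions of (2) are exactly the processes $a_0+SH$ with $TH=H$.

### The inequality

Put
$$w(s)=\prod_{x_i>s}(1+c_i),\qquad \|H\|_w^2=\sum_iw(x_i)\,\mathsf EH_i^2 .$$
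The function $w$ decreases from $w(t_0)=W$ to $w(t_1)=1$, so $\|H\|^2\le\|H\|_w^2\le W\|H\|^2$.

**Lemma.** *For all $H,K\in\mathcal H$,*
$$\|TH-TK\|_w^2\le\|H-K\|_w^2-\|H-K\|^2.\tag{5}$$

*Proof.* At a time $x$, the function $w$ drops by
$$w(x)\Big(\prod_{x_i=x}(1+c_i)-1\Big)\ge\sum_{x_i=x}c_iw(x_i).$$
Its drops after time $s$ total at most $w(s)-1$. Hence $\sum_{x_i>s}c_iw(x_i)\le w(s)-1$. Write $d_j=\mathsf E(H_j-K_j)^2$. By (1) and (4),
$$\|TH-TK\|_w^2\le\sum_ic_iw(x_i)\sum_{j:\,x_j<x_i}d_j=\sum_jd_j\sum_{i:\,x_i>x_j}c_iw(x_i)\le\sum_jd_j\,(w(x_j)-1).\qquad\square$$

### (a) Existence and uniqueness

By (5), $T$ is a contraction for $\|\cdot\|_w$ with ratio $\kappa=\sqrt{1-1/W}<1$. It therefore has a unique fixed point $H$, and $Z=a_0+SH$.

### (b) Truncation

We have $Z_n=a_0+SH^n$, where $H^n_i=(TH^n)_i$ if $y_i\le n$ and $H_i^n=0$ otherwise. Put $H^\infty=H$ and $\Delta=H^m-H^n$. Then:

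- $\Delta_i=(TH^m-TH^n)_i$ if $y_i\le n$;
- $|\Delta_i|\le y_i^{-1/b}$ if $n<y_i\le m$;
- $\Delta_i=0$ if $y_i>m$.

So (5) gives
$$\|\Delta\|_w^2\le\|\Delta\|_w^2-\|\Delta\|^2+W\sum_{n<y_i\le m}y_i^{-2/b}.$$
Cancel $\|\Delta\|_w^2$ and apply (4) to $Z_m-Z_n=S\Delta$.

### (c) The first iterate

Let $K=T0$, so that $K_i=y_i^{-1/\alpha(a_0)}$ and $L=SK$. Then
$$\|H-K\|_w=\|TH-T0\|_w\le\kappa\|H\|_w\le\kappa\|H-K\|_w+\kappa\|K\|_w .$$
Since $\kappa\sqrt W=\sqrt{W-1}$ and $1/(1-\kappa)=(1+\kappa)W\le2W$, it follows that
$$\|H-K\|\le\frac{\kappa\sqrt W}{1-\kappa}\,\|K\|\le2W\sqrt{W-1}\,\|K\| .$$
Apply (4) to $Z-a_0-L=S(H-K)$.

### (d) Almost sure convergence

Let $X_n$ be either of the two sequences in (d), with $X_\infty=Z$. Both satisfy the bound in (b), the second directly by (4). For $k\ge0$ put $\sigma_k=\sum_{2^k<y_i\le2^{k+1}}y_i^{-2/b}$. Because of the logarithm in $g$, admissibility gives $\sum_k(k+1)^2\sigma_k<\infty$. Hence
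$$\mathsf E\sum_k\|Z-X_{2^k}\|_\infty^2\le4W\sum_k(k+1)\sigma_k<\infty,$$
and $X_{2^k}\to Z$ uniformly almost surely.

This subsequence would suffice for localisability. To obtain the whole sequence, partition $(2^k,2^{k+1}]$ into intervals $(p,q]$ of length $2^l$, once for each $l=0,\dots,k$. For each integer $n\in(2^k,2^{k+1}]$, the interval $(2^k,n]$ is a disjoint union of at most $k+1$ of these intervals. By Cauchy–Schwarz,
$$\mathsf E\max_{2^k<n\le2^{k+1}}\|X_n-X_{2^k}\|_\infty^2\le(k+1)\sum_{(p,q]}\mathsf E\|X_q-X_p\|_\infty^2\le4W(k+1)^2\sigma_k .$$
This is summable in $k$, so the maxima tend to zero almost surely. $\square$

## 4. Proof of Theorem 2

**(a)** Almost surely only finitely many $y_i$ are at most $1$. Also, since $b<2$,
$$\mathbb E\sum_{y_i>1}g(y_i)^2=2(t_1-t_0)\int_1^\infty g(y)^2\,dy<\infty .$$
So $\Pi^+$ is almost surely admissible. Each $Z_n$ is a measurable function of $\Pi$. Theorem 1 and Fubini's theorem now give (a), with $Z=\lim Z_n$.

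**(b)** The following three objects are independent: the part of $\Pi$ up to time $t$ (the past), the part of $\Pi^+$ after $t$, and the sequence of signs after $t$. Fix the first two, and let $\mathsf E$ average over the third.

By Fubini's theorem, for almost every such choice both limits in Theorem 1(d) hold almost surely. The first limit shows that $Z(t)$ is determined by the past and that $Z$ is adapted to the remaining signs. Subtracting from the second limit its value at $t$ gives
$$Z(s)=Z(t)+\sum_{t<x_i\le s}\varepsilon_iy_i^{-1/\alpha(Z(x_i-))}\qquad(s\ge t).$$
Thus on every interval $[t,t+r]$, the process $Z$ is the solution of (2) with initial value $Z(t)$. Define
$$L^r(u)=\sum_{t<x_i\le t+ru}\varepsilon_i(ry_i)^{-1/\beta},\qquad W_r=\prod_{t<x_i\le t+r}(1+c_i),\qquad U_r=\sum_{t<x_i\le t+r}g(ry_i)^2 .$$
Apply Theorem 1(c) on $[t,t+r]$, divide by $r^{2/\beta}$, and use $(ry_i)^{-1/\beta}\le g(ry_i)$. This gives
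$$\mathsf E\|Z^r-L^r\|_\infty^2\le16W_r^2(W_r-1)\,U_r=:R_r^2 .\tag{6}$$

Now fix only the past. The map $(x,y)\mapsto((x-t)/r,\,ry)$ preserves area. It therefore sends the part of $\Pi$ in $(t,t+r]\times\mathbb R$ to a Poisson process on $(0,1]\times\mathbb R$ with Lebesgue mean measure. Consequently $L^r$ has law $\mu_\beta$, and $U_r$ is an almost surely finite random variable whose law does not depend on $r$.

As $r\downarrow0$, the sets $\{i:t<x_i\le t+r\}$ decrease to the empty set. Since $\sum c_i<\infty$, we have $W_r\to1$ almost surely. Hence $R_r\to0$ in probability, and
$$\omega(r):=\mathbb E\min(1,R_r)\to0 .$$
The variable $R_r$ is independent of the past, and its law depends only on $r,a,b,M$.

The Skorokhod distance is at most the uniform distance. So for $F$ as in the theorem, (6) gives
$$\mathsf E\,|F(Z^r)-F(L^r)|\le\min(1,R_r).$$
Averaging over the part of $\Pi^+$ after $t$ proves (3), outside a null set of pasts that depends on neither $r$ nor $F$. Bounded Lipschitz functions determine weak convergence, so the proof is complete. $\square$

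The bound in (3) is deterministic and $\beta$ is a function of $Z(t)$. By averaging, (3) also holds when we condition only on the path of $Z$ up to time $t$.

## 5. Complements

Nothing in this section is used above.

### The second moments must be conditional

With positive probability some $y_i$ is at most $1$. On this event let $(\tau,Y)$ be the earliest such point of $\Pi^+$. Given $\tau$ and the points of $\Pi$ before $\tau$, the variable $Y$ is uniform on $(0,1)$. The jump of $Z$ at $\tau$ has modulus at least $Y^{-1/b}$, which is not square integrable. Hence $\mathbb E\|Z\|_\infty^2=\infty$ for every $\alpha$.

Unconditional mean square convergence can fail too. Suppose that $\alpha$ is injective. By (4),
$$\mathbb E\big([Z(\tau-)-Z_n(\tau-)]^2\mid\Pi^+\big)\ge\sum_{x_i<\tau,\ y_i>n}y_i^{-2/a}>0 .$$
So the exponents $p=1/\alpha(Z(\tau-))$ and $q=1/\alpha(Z_n(\tau-))$ differ with positive probability. They exceed $1/2$ and are independent of $Y$. The jump of $Z-Z_n$ at $\tau$ has modulus $|Y^{-p}-Y^{-q}|$, so $\mathbb E\|Z-Z_n\|_\infty^2=\infty$ for every $n$.

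### The Hölder estimates

The estimates of [1, Proposition 3.5] are no longer needed for localisability, but they also follow from Theorem 1(c). Fix $t$ and the past, and put $L_t(h)=\sum_{t<x_i\le t+h}\varepsilon_iy_i^{-1/\beta}$.

**Corollary.** *For every $\eta>0$, almost surely as $h\downarrow0$,*
$$Z(t+h)-Z(t)=O(h^{1/\beta-\eta}),\qquad Z(t+h)-Z(t)-L_t(h)=O(h^{1/\beta+1/b-\eta}).$$

*Proof.* For $p>1$ and $0<\gamma<p$,
$$\sum_{t<x_i\le t+r}y_i^{-p}\le r^\gamma\sum_{x_i>t}(x_i-t)^{-\gamma}y_i^{-p}.$$
The last series converges almost surely, because with its terms truncated at $1$ its mean is $\frac{2p}{p-1}\int_0^{t_1-t}x^{-\gamma/p}\,dx<\infty$.

Taking $p=2/\beta$ gives $\sum_{t<x_i\le t+r}y_i^{-2/\beta}=O(r^{2/\beta-\eta/2})$. Next take $p$ just below $2/b$. Then $g(y)^2=O(y^{-p})$ on $[1,\infty)$, and for small $r$ every point with $t<x_i\le t+r$ has $y_i\ge1$. This gives $W_r-1=O(r^{2/b-\eta/2})$. By (4) and Theorem 1(c),
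$$\mathsf E\sup_{h\le r}L_t(h)^2=O(r^{2/\beta-\eta}),\qquad \mathsf E\sup_{h\le r}|Z(t+h)-Z(t)-L_t(h)|^2=O(r^{2/\beta+2/b-\eta}).$$
Divide these by $r^{2/\beta-2\eta}$ and $r^{2/\beta+2/b-2\eta}$ respectively, and sum over $r=2^{-k}<t_1-t$. Both sums are finite, so the normalised suprema are almost surely bounded. This proves the second estimate and $L_t(h)=O(h^{1/\beta-\eta})$. Together these give the first. $\square$
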